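\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\TT}{{\mathbb T}^2}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cJ}{{\mathcal J}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\ba}{{\mathbf a}}
\newcommand{\moy}[1]{\langle #1\rangle}
\newcommand{\Op}{\operatorname{Op}_h}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{{\rm Lip}}

\begin{document}

\title{A central limit theorem for the decay rates of damped quantum maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

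\begin{abstract}
Most of the $N$ eigenvalues of a damped quantum Anosov map are known to lie within a distance of about $(\log N)^{-1/2}$ from a circle. We determine their distribution on that scale. For every Anosov map of the torus and almost every damping in a class of continuous (not H\"older) functions, the rescaled decay rates become Gaussian as $N\to\infty$. Their variance is the product of the Lyapunov exponent and of the classical variance of the damping. The same law holds for any smooth nonvanishing damping after a random perturbation which may be smaller than every power of $1/\log N$.
\end{abstract}

\maketitle

\section{Introduction}

A wave in a cavity with partially reflecting walls loses part of its amplitude at each bounce. Damped quantum maps \cite{kns,ns,sch} keep the two features of this situation that matter at high frequency: a chaotic ray dynamics, and a loss which varies over phase space. Let $\ka$ be a smooth symplectic Anosov diffeomorphism of $\TT$, and $U_h(\ka)$ its usual unitary quantization in dimension $N=h^{-1}$. For a continuous damping $a:\TT\to\C\setminus\{0\}$, set
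\begin{equation}
M_h(a,\ka)=\Op^+(a)\,U_h(\ka)\,,
\end{equation}
where $\Op^+$ is the anti-Wick (Berezin--Toeplitz) quantization. For smooth $a$ it differs from the Weyl quantization by $\cO(h)$. The eigenvalues $\lambda_1,\dots,\lambda_N$ of $M_h(a,\ka)$ define the decay rates $-2\log|\lambda_j|$.

Let $\mu$ be the Lebesgue measure and $\moy a=\exp\int\log|a|\,d\mu$. For smooth $a$, Schenck \cite{sch} proved that all but $o(N)$ eigenvalues lie within $(\log N)^{-1/2+\eps}$ of the circle of radius $\moy a$. On numerical grounds he suggested that this width is optimal. Concentration results for the damped wave equation are due to Sj\"ostrand \cite{sjo}, Anantharaman \cite{ana} and Gong \cite{gon}; see also the survey \cite{non}. These results bound the spread of the decay rates from above. We know of no matching lower bound in the literature for a smooth Anosov map. A limit law on the scale $(\log N)^{-1/2}$ has been computed for the Walsh baker's map, whose spectrum is explicit \cite{ns}.

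We obtain the limit law for every Anosov map and for typical dampings. Let $\cC$ be the space of functions on $\TT$ for which
$$
\|f\|_{\cC}=\|f\|_\infty+\sup_{x\ne y}|f(x)-f(y)|\,\log^4\frac{2}{d(x,y)}<\infty\,.
$$
It contains all H\"older functions. Let $\chi>0$ be the Lyapunov exponent of $(\ka,\mu)$. For $a\in\cC$ without zeros, put $b=\log|a|$, $S_nb=\sum_{s=0}^{n-1}b\circ\ka^s$ and
$$
\sigma(a)^2=\lim_{n\to\infty}\frac1n\int\big(S_nb-n\log\moy a\big)^2d\mu\,.
$$
For H\"older $a$, this variance is positive unless $b$ is cohomologous to a constant, and it is continuous on $\cC$. We rescale the eigenvalues by writing
$$
\lambda_j=\moy a\exp\Big(\frac{x_j}{\sqrt{\log N}}+i\theta_j\Big)\,,\qquad
\nu_N=\frac1N\sum_{j=1}^N\delta_{(x_j,\theta_j)}\,.
$$
The limit of $\nu_N$ will be the product of a centered Gaussian and of the uniform law:
$$
\nu_a={\mathcal N}\big(0,\chi\,\sigma(a)^2\big)\otimes\frac{d\theta}{2\pi}\,.
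$$

Let $e_k(x)=e^{2i\pi k\cdot x}$. Let $(X_k)_{k\in\Z^2}$ be standard Gaussian variables, complex for $k\neq0$, and independent apart from the relations $X_{-k}=\overline{X_k}$. Fix $0<\gamma<1/2$ and $\eps_0>0$, and consider the real random function
\begin{equation}\label{e:g}
g=\sum_{k\in\Z^2}s_kX_ke_k\,,\qquad s_k=\frac{\eps_0}{1+|k|}\,e^{-\log^\gamma(1+|k|)}\,.
\end{equation}
A dyadic decomposition shows that, almost surely, $g$ has modulus of continuity $\cO(e^{-\log^{\gamma'}(1/r)})$ for every $\gamma'<\gamma$. In particular $g\in\cC$.

\begin{thm}\label{th:main}
Let $\ka$ be any smooth symplectic Anosov map of $\TT$, and $a_0\in\cC$. Almost surely, if $a=a_0+g$ has no zero, the measures $\nu_N$ associated with $M_h(a,\ka)$ converge weakly to $\nu_a$ as $N\to\infty$.
\end{thm}

Neither the map nor the damping depends on $h$, and no subsequence is extracted. Since $a_0$ is arbitrary, the conclusion holds for a prevalent set \cite{hsy} of nonvanishing dampings in $\cC$, real or complex. When $\sigma(a)>0$, the width $(\log N)^{-1/2}$ is therefore exact. The proportion of eigenvalues within $o((\log N)^{-1/2})$ of the circle tends to zero, and the interquartile width of the moduli, studied numerically in \cite[\S5]{sch}, is asymptotic to
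$$
2q_{3/4}\,\moy a\,\sigma(a)\sqrt{\chi/\log N}\,,
$$
where $q_{3/4}\approx0.6745$ is the upper quartile of ${\mathcal N}(0,1)$. Thus the decay rates are distributed like classical averages of the damping over the Ehrenfest time $\chi^{-1}\log N$.

Theorem \ref{th:main} is deduced from a statement about one given damping. Consider the real Gaussian field
\begin{equation}\label{e:gN}
g_N=\sum_{k\in\Z^2}\tau_kX_ke_k\,,\qquad \tau_k=\frac{\sqrt N}{N+|k|^2}\,,
\end{equation}
which has bounded variance and correlation length $\sqrt h$.

\begin{thm}\label{th:pert}
Let $a\in\cC$ have no zero; for instance, $a$ may be smooth. Suppose that $0<\eta_N\le(\log N)^{-5}$ and $\log(1/\eta_N)=\cO(\log^\gamma N)$ for some $\gamma<1/2$. Then the measures $\nu_N$ associated with $M_h(a+\eta_Ng_N,\ka)$ converge weakly to $\nu_a$, almost surely.
\end{thm}

We do not prove a central limit theorem for an unperturbed smooth or H\"older damping. Our method loses a factor $\log(1/\eta_N)$ which must stay below $\sqrt{\log N}$, and this excludes such dampings from Theorem \ref{th:main}. Some genericity assumption is probably needed in any case: in the Walsh model of \cite{ns}, the limiting variance differs from the classical one.

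Random perturbations have been used to prove Weyl laws for non-selfadjoint pseudodifferential and Toeplitz operators \cite{hs,cz,vog,olt}. As in those works we study the logarithmic potential of the spectrum. There the answer is given by the symbol. Here it depends on the dynamics up to the Ehrenfest time.

The upper bound on the potential is deterministic, and refines the averaging method of \cite{sjo,ana,sch}. The main point is the lower bound, which has three ingredients. First, we induce on a small section of phase space. Second, we bound the determinant of the induced operator from below by an infimum over all diagonal conjugations. This uses Gurvits' capacity method \cite{gur,aog}, and the Golden--Thompson inequality turns the infimum into a problem about transition probabilities. Third, we sum along periodic orbits slightly longer than the Ehrenfest time. These orbits are equidistributed below the scale $\sqrt h$, and the unknown conjugation cancels along each of them.

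Section \ref{s:setting} collects the semiclassical and dynamical tools, and Section \ref{s:det} the determinant inequalities. The potential is estimated in Section \ref{s:pot}, and the theorems are proved in Section \ref{s:density}.

\section{Quantum and classical mechanics on the torus}\label{s:setting}

Throughout, $\ell=\log N$ and $N$ is large. We fix $R\ge2$, $\gamma\in(0,1/2)$ and $\eps\in(0,1/10)$, and put
$$
\cA_R=\{a:\|a\|_\cC\le R,\ \min|a|\ge1/R\}\,.
$$
The constants $C,c>0$ may depend on $\ka,R,\gamma,\eps$. All estimates are uniform for $a\in\cA_R$ and $|t|\le1+\log R$. We write $\|f\|_\Lip$ for the sum of $\|f\|_\infty$ and of the Lipschitz constant, and $s^+=\max(s,0)$.

\subsection{The quantum torus}
We use the Hilbert space ${\mathcal H}_N$ and the Weyl quantization $\Op$ described in \cite{bdb} and \cite[\S2]{sch}. The operators $W_k=\Op(e_k)$ are unitary. They satisfy $W_kW_l=e^{\pm i\pi k\wedge l/N}W_{k+l}$ and $W_{k+Nj}=\pm W_k$, and $\Tr W_k=0$ for $k\notin N\Z^2$. The periodized coherent state at $x$ is given by $|x\rangle\langle x|=\Op(\varphi_x)$, where
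$$
\varphi_x(u)=2\sum_{j\in\Z^2}e^{-2\pi N|u-x-j|^2}=\frac1N\sum_ke^{-\pi|k|^2/2N}e_k(u-x)\,.
$$
One has $\langle x|x\rangle=1+\cO(e^{-cN})$ and $|\langle x|y\rangle|\le Ce^{-\pi Nd(x,y)^2/2}$. By definition,
\begin{equation}\label{e:AW}
\Op^+(f)=N\int f(x)\,|x\rangle\langle x|\,d\mu(x)=\sum_k\hat f(k)\,e^{-\pi|k|^2/2N}W_k\,.
\end{equation}

We will also use a discrete version. Let $m=\lceil\sqrt N\ell\rceil$, $\Gamma=(m^{-1}\Z/\Z)^2$ and $q=m^2/N\sim\ell^2$. Define $V:\C^\Gamma\to{\mathcal H}_N$ by $V\delta_y=q^{-1/2}|y\rangle$. Functions on $\Gamma$ act on $\C^\Gamma$ by multiplication, and we set
\begin{equation}\label{e:T}
T(f)=VfV^*=\sum_k\hat f_\Gamma(k)\,e^{-\pi|k|^2/2N}W_k\,,\qquad
\hat f_\Gamma(k)=m^{-2}\sum_{y\in\Gamma}f(y)e_{-k}(y)\,.
\end{equation}
Each value $f(y)$ enters $T(f)$ through a matrix of rank one. Fix an even function $\varsigma\in C_c^\infty(\{|k|<1/2\},[0,1])$ equal to $1$ for $|k|\le1/4$, and let $f^\sharp=\sum\varsigma(k/m)\hat f(k)e_k$.

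\begin{lem}\label{l:calc}
\begin{enumerate}
\item[(i)] $VV^*=1+\cO(e^{-c\ell^2})$ and $T(f)V=Vf+\cO(N^{-1/2}\|f\|_\Lip)$. Hence, for any function $f'$ on $\Gamma$, both $T(f)T(f')$ and $T(f')T(f)$ are equal to $T(ff')+\cO(N^{-1/2}\|f\|_\Lip\|f'\|_\infty)$.
\item[(ii)] If $w\ge1$, then
$$\log\det T(w)=N\int\log w\,d\mu+\cO\big(N^{1/2}\|w\|_\infty(1+\|\log w\|_\Lip)\big)\,.$$
\item[(iii)] $\Op^+(f)=T(f^\sharp)+\cO(e^{-c\ell^2}\|f\|_\infty)$. Moreover $\|f^\sharp\|_\infty\le C\|f\|_\infty$ and $\|f^\sharp-f\|_\infty\le C\ell^{-4}\|f\|_\cC$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The first claim is \eqref{e:T} with $f=1$. Schur's test and the bound on $\langle x|y\rangle$ give $\|[f,V^*V]\|\le CN^{-1/2}\|f\|_\Lip$. It remains to write $T(f)V-Vf=V[f,V^*V]+(VV^*-1)Vf$.

(ii) For $0\le s\le1$ we have $T(w^s)\ge1/2$, and
$$\tfrac d{ds}\log\det T(w^s)=\Tr\big(T(w^s)^{-1}T(w^s\log w)\big)\,.$$
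By (i) this equals $\Tr T(\log w)$ up to the stated error, and the latter trace is a Riemann sum.

(iii) The coefficients in \eqref{e:AW} for $f$ and in \eqref{e:T} for $f^\sharp$ agree when $|k|\le m/4$. The function $f^\sharp$ is the convolution of $f$ with a Schwartz kernel of integral one at the scale $1/m$.
\end{proof}

\subsection{Quantum dynamics}
As in \cite[\S2.2]{sch}, we write $\ka$ as the composition of a linear map, a translation and a Hamiltonian diffeomorphism, and $U=U_h(\ka)$ is the product of their quantizations. The translation vector is rounded with an error $\cO(1/N)$. If the linear map fails the usual parity condition, $N$ is taken even. For $f$ in a bounded subset of the symbol class $S^0_\delta$, $\delta<1/2$, Egorov's theorem reads \cite[\S2.2]{sch}
\begin{equation}\label{e:ego}
U^{-1}\Op(f)U=\Op(f\circ\ka)+\cO(N^{2\delta-1})\,.
\end{equation}

\begin{lem}\label{l:prop}
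\begin{enumerate}
\item[(i)] For $0<\delta<1/2$,
$$\|T(f)U-UT(f\circ\ka)\|\le C_\delta\big(N^{2\delta-1}\|f\|_\infty+N^{-\delta}\|f\|_\Lip\big)\,.$$
\item[(ii)] For $s\ge1$ and $x,y\in\TT$,
$$|\langle y|U^s|x\rangle|^2=N\int\varphi_x(u)\,\varphi_y(\ka^su)\,d\mu(u)+\cO(C^sN^{-1/2})\,.$$
\end{enumerate}
\end{lem}

\begin{proof}
(i) Mollify $f$ at the scale $N^{-\delta}$. This changes $f$ by $\cO(N^{-\delta}\|f\|_\Lip)$ and produces a symbol of size $\|f\|_\infty$ in $S^0_\delta$. For a symbol in a bounded subset of $S^0_\delta$, Poisson summation in \eqref{e:T} and the Calder\'on--Vaillancourt theorem give $T(f)=\Op(f)+\cO(N^{2\delta-1})$. Now apply \eqref{e:ego}.

(ii) Let $\|f\|_{(r)}=\|(1-\Delta/N)^{r/2}f\|_{L^2}$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{e:CS}
\sum_k(1+|k|^2/N)^{3/2}|\hat f(k)|\le C\sqrt N\,\|f\|_{(5)}\,.
\end{equation}
The Moyal and Poisson brackets of $e_l$ and $e_k$ differ by $\cO(|l|^3|k|^3N^{-2})e_{k+l}$. Rounding the translation changes $e_k$ by $\cO(|k|/N)e_k$, and the linear map contributes no error. Composition with a fixed diffeomorphism is bounded for $\|\cdot\|_{(5)}$, uniformly in $N$. Duhamel's formula and \eqref{e:CS} therefore give
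$$\|U^{-1}\Op(f)U-\Op(f\circ\ka)\|\le C\|f\|_{(5)}\,.$$
Since $\|\varphi_y\circ\ka^s\|_{(5)}\le C^{s+1}N^{-1/2}$, iteration yields
$$U^{-s}|y\rangle\langle y|U^s=\Op(\varphi_y\circ\ka^s)+\cO(C^sN^{-1/2})\,.$$
Finally, the traces of the $W_k$ show that $\langle x|\Op(f)|x\rangle$ differs from $N\int\varphi_xf\,d\mu$ by at most $C\sum_{|k|\ge N/4}|\hat f(k)|+Ce^{-cN}\sum_k|\hat f(k)|$. By \eqref{e:CS} this is $\cO(\|f\|_{(5)})$.
\end{proof}

\subsection{Classical dynamics}
We use the following facts from \cite{bow,pp}. Through a fine Markov partition, $\mu$ is the Gibbs measure of $-\log J^u$ on a mixing subshift of finite type, $J^u$ being the unstable Jacobian. Lipschitz functions have exponentially decaying correlations and satisfy the central limit theorem. Let $\phi$ be the normalized one-sided potential cohomologous to $-\log J^u$, and ${\mathcal L}$ its transfer operator. For a cylinder $Z$ on the coordinates $[0,k)$, the function ${\mathcal L}^k1_Z$ has H\"older norm $\cO(\mu(Z))$. The spectral gap of ${\mathcal L}$ then gives
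\begin{equation}\label{e:RPF}
{\mathcal L}^{k+r}1_Z=\mu(Z)\big(1+\cO(e^{-cr})\big)\,.
\end{equation}
In particular, two events whose coordinates are separated by a gap $r$ are independent up to a factor $1+\cO(e^{-cr})$.

Mollifying $f\in\cC$ at the scale $e^{-c|s|}$, with $c$ small, we find
\begin{equation}\label{e:cov}
|{\rm Cov}(f,f\circ\ka^s)|\le C\|f\|_\infty\|f\|_\cC\,(1+|s|)^{-4}\,.
\end{equation}
A bounded subset of $\cC$ can be uniformly approximated by finitely many smooth functions with bounded $\cC$ norms. By \eqref{e:cov}, the central limit theorem thus holds uniformly on such a set, with bounded second moments. Also $|\sigma(a)-\sigma(a')|\le C\|a-a'\|_\infty^{1/2}$ on $\cA_R$. We set
$$
n_-=2\Big\lfloor\frac{(1-\eps)\ell}{2\chi}\Big\rfloor\,,\qquad n_+=\Big\lceil\frac{(1+\eps)\ell}{\chi}\Big\rceil\,,
$$
$$
\Psi_n(t)=\int\Big(\frac{S_nb}n-t\Big)^+d\mu\,,\qquad \cG_a(x)=\int(x'-x)^+\,d\nu_a(x',\theta)\,.
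$$
Then, with $C_R$ independent of $\eps$,
\begin{equation}\label{e:clt}
\limsup_{N\to\infty}\ \sup_{a\in\cA_R,\ |x|\le R}\Big|\sqrt\ell\,\Psi_{n_\pm}\big(\log\moy a+x/\sqrt\ell\big)-\cG_a(x)\Big|\le C_R\,\eps\,.
\end{equation}

\begin{lem}\label{l:typ}
For each $\delta>0$, all $x$ outside a set of measure $\cO(e^{-c_\delta j})$ have the following properties.
\begin{enumerate}
\item[(i)] If $d(x,y)\le e^{-(\chi+\delta)j}$, then $d(\ka^sx,\ka^sy)\le Ce^{-\delta j/2}$ for $|s|\le j$.
\item[(ii)] The cylinder on the coordinates $[-j,j]$ containing $x$ has diameter at most $Ce^{-(\chi-\delta)j}$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the large deviation bound for $\log J^u$ \cite{op}. Off such a set, the unstable Jacobians of $\ka^j$ at $x$ and at $\ka^{-j}x$ lie between $e^{(\chi-\delta/2)j}$ and $e^{(\chi+\delta/2)j}$. Since area is preserved, the second one is comparable to the expansion of $\ka^{-j}$ along the stable direction at $x$. Join $x$ to a nearby point by a stable and an unstable arc, and apply bounded distortion.
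\end{proof}

The next lemma is a quantitative form of Bowen's equidistribution of periodic orbits. It is here that the Ehrenfest time enters the lower bound.

\begin{lem}\label{l:per}
Let $n=n_+$. There is a $\ka$-invariant probability measure $\mu_n$ on the fixed points of $\ka^n$ such that:
\begin{enumerate}
\item[(i)] $\int f\,d\mu_n=\int f\,d\mu+\cO(\ell^{-\infty})$ if $\|f\|_\infty\le\ell^2$ and $\|f\|_\Lip\le N^{1/2+\eps/8}$;
\item[(ii)] $\int(S_nb-nt)^+d\mu_n=n\Psi_n(t)+\cO(\ell^{1/4})$.
\end{enumerate}
\end{lem}

\begin{proof}
Give each $n$-periodic sequence a weight proportional to $e^{S_n\phi}$. Let $r=\lceil n^{1/4}\rceil$, let $Z$ be the cylinder of a word $u$ of length $n-r$, and fix a one-sided sequence $\omega\in Z$. The periodic sequences $(uv)^\infty$ in $Z$ correspond to the preimages $uv\omega$ of $\omega$. Their sums $S_n\phi$ differ by $\cO(e^{-c(n-r)})$. By \eqref{e:RPF},
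$$\mu_n(Z)=\mu(Z)\big(1+\cO(e^{-cr})\big)\,,$$
and by invariance the same holds for all shifts of $Z$.

For (i), take the centered cylinders of length $n-r$. By Lemma \ref{l:typ}(ii) they have diameter at most $N^{-1/2-\eps/4}$, except for a family of total measure $\cO(e^{-cn})$. For (ii), note that $S_nb$ varies by $\cO(r)$ on each cylinder on $[0,n-r)$.
\end{proof}

\section{Determinants with a random diagonal factor}\label{s:det}

This section is independent of the dynamics. Vectors are identified with diagonal matrices, and $G_S$ denotes the principal submatrix of $G$ with index set $S$. The letters $\zeta_j$ and $\xi_j$ always denote independent standard Gaussian variables, complex and real respectively.

\begin{prop}\label{p:det}
Let $G$ be a $d\times d$ matrix and $\cJ\subset\{1,\dots,d\}$. Suppose that $G_\cJ=Qw$, where $\|Q\|\le1$ and $w$ is diagonal and invertible. Then for $\omega^0\in\C^d$ and $\eta>0$,
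\begin{multline*}
\E\log\big|\det\big(1-(\omega^0+\eta\zeta)G\big)\big|\\
\ge\inf_{\psi\in\R^\cJ}\sum_{j,k\in\cJ}|Q_{jk}|^2\big(\psi_k-\psi_j+\log|w_k|\big)^+-C(1+\|\omega^0\|_\infty)\frac d\eta\,,
\end{multline*}
with an absolute constant $C$.
\end{prop}

We need two lemmas. The first is a variant of inequalities of Anari and Oveis Gharan \cite{aog} and of Straszak and Vishnoi \cite{sv}, and we prove it by Gurvits' induction \cite{gur}.

\begin{lem}\label{l:cap}
For any $d\times d$ matrix $G$ and $r>0$,
$$
\sum_Sr^{|S|}|\det G_S|^2\ge(1+1/r)^{-d}\inf_{x>0}\det(1+x^{-1}GxG^*)\,.
$$
\end{lem}

\begin{proof}
A real polynomial is called stable if it is zero, or if it does not vanish when all its variables have positive imaginary parts. Stability is preserved by derivatives in nonnegative directions and by setting a variable to a real value. The polynomial $p(x,y)=\det(y+GxG^*)$ is stable. By the Cauchy--Binet formula it is affine in each variable, has nonnegative coefficients, and
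$$
\prod_j(r\partial_{x_j}+\partial_{y_j})\,p\,\Big|_{x=y=0}=\sum_Sr^{|S|}|\det G_S|^2\,.
$$
For any stable multiaffine $p$ with nonnegative coefficients, let ${\rm cap}(p)=\inf_{x>0}p(x,x)/\prod x_j$. The polynomial $p_1=(r\partial_{x_1}+\partial_{y_1})p|_{x_1=y_1=0}$ is of the same kind. Fix positive values of the other variables, and write $p=\alpha_0+\alpha_1x_1+\alpha_2y_1+\alpha_3x_1y_1$. Stability implies $\alpha_0\alpha_3\le\alpha_1\alpha_2$ \cite[Theorem 5.6]{bra}. Therefore
$$
\inf_{x_1=y_1>0}\frac p{x_1}=\alpha_1+\alpha_2+2\sqrt{\alpha_0\alpha_3}\le(1+1/r)(r\alpha_1+\alpha_2)\,.
$$
Thus ${\rm cap}(p_1)\ge(1+1/r)^{-1}{\rm cap}(p)$, and we iterate $d$ times.
\end{proof}

\begin{lem}\label{l:GT}
If $\|Q\|\le1$, and $x\ge0$, $y>0$ are diagonal, then
$$
\log\det(1+y^{-1}QxQ^*)\ge\sum_{j,k}|Q_{jk}|^2\log(1+x_k/y_j)\,.
$$
\end{lem}

\begin{proof}
Suppose first that $Q$ is unitary. By Frullani's formula and the Golden--Thompson inequality \cite[Ch.~IX]{bha}, the left side is
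$$
\int_0^\infty\Tr\big(e^{-sy}-e^{-s(y+QxQ^*)}\big)\frac{ds}s\ge\int_0^\infty\sum_{j,k}|Q_{jk}|^2\big(e^{-sy_j}-e^{-s(y_j+x_k)}\big)\frac{ds}s\,.
$$
The last integral is the right side. In general, dilate $Q$ to a unitary matrix of twice the size. Set $x=0$ on the new coordinates, and let $y$ tend to $+\infty$ on them.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:det}]
The function $s\mapsto\E\log|s+\zeta_1|$ is Lipschitz, radial and subharmonic. It is bounded below by $\log|s|$ and by $\log c_0:=\E\log|\zeta_1|$. Hence
$$
\E\log|\alpha+\beta(\omega^0_1+\eta\zeta_1)|\ge\max\big(\log|\alpha|-C|\omega^0_1|/\eta,\ \log|\beta|+\log(c_0\eta)\big)\,.
$$
Apply this to the variables of $\det(1-\omega G)=\sum_S(-\omega)^S\det G_S$ one at a time. If $F$ is the expectation in the statement and $r=c_0\eta$, we get for every $S$
$$
\log|\det G_S|+|S|\log r\le F':=F+C\|\omega^0\|_\infty d/\eta\,.
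$$
It follows that $\sum_{S\subset\cJ}r^{|S|}|\det G_S|^2\le e^{2F'}(1+1/r)^d$. By Lemma \ref{l:cap} applied to $G_\cJ$, with $x=e^{2\psi}$,
$$
F'\ge\tfrac12\inf_\psi\log\det\big(1+e^{-2\psi}Q|w|^2e^{2\psi}Q^*\big)-d/r\,.
$$
We conclude by Lemma \ref{l:GT} and the inequality $\frac12\log(1+e^{2s})\ge s^+$.
\end{proof}

\begin{lem}\label{l:conc}
Let $P\not\equiv0$ be a complex polynomial, affine in each of its $d$ variables. For $p\ge2$ and $\delta>0$,
$$
\big\|\log|P(\xi)|-\E\log|P(\xi)|\big\|_{L^p}\le C_p\sqrt d\,,\qquad
\big|\E\log|P(\xi+\delta\zeta)|-\E\log|P(\xi)|\big|\le C\delta d\,.
$$
\end{lem}

\begin{proof}
The centered $L^p$ norm of $\log|s+\xi_1|$ is bounded uniformly in $s\in\C$. So all martingale differences of $\log|P(\xi)|$ are bounded in $L^p$, and Burkholder's inequality gives the first estimate. The function $s\mapsto\E\log|s+\xi_1|$ is Lipschitz on $\C$, because the Cauchy transform of the Gaussian density is bounded. Changing one variable at a time gives the second estimate.
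\end{proof}

\section{The logarithmic potential}\label{s:pot}

Let $a\in\cA_R$. We call an operator $A$ \emph{admissible} for $a$ if $\|A-T(\ba)\|\le N^{-1}$ for some function $\ba$ on $\Gamma$ with $\|\ba-a\|_\infty\le C\ell^{-4}$, the constant $C$ being fixed. By Lemma \ref{l:calc}(iii), $\Op^+(a')$ is admissible whenever $\|a'-a\|_\infty=\cO(\ell^{-4})$.

Let $\rho=N^{-1/100}$, and let $a_\flat$ be a mollification of $a$ at the scale $\rho$. Then $\|a_\flat-a\|_\infty\le C\ell^{-4}$ and $\|a_\flat\|_\Lip\le C/\rho$. Put $K=T(\ba/a_\flat)U$. By Lemma \ref{l:calc}(i), Lemma \ref{l:prop}(i) also holds with $K$ in place of $U$. Taking $\delta=1/3$ there, we have
\begin{equation}\label{e:K}
\|K-U\|\le C\ell^{-4}\,,\qquad AU=K\,T(a_\flat\circ\ka)+\cO(N^{-3/10})\,.
\end{equation}

\subsection{The upper bound}

\begin{prop}\label{p:up}
If $A$ is admissible for $a$, the eigenvalues of $AU$ satisfy
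$$
\frac1N\sum_j\big(\log|\lambda_j|-t\big)^+\le\Psi_{n_-}(t)+C\ell^{-4/5}\,.
$$
\end{prop}

\begin{proof}
Write $n_-=2j$. Each $b\circ\ka^s-b\circ\ka$ is a telescoping sum. Averaging over $s$, we find $\psi_0=\sum_{|s|\le j}c_s(b-\log\moy a)\circ\ka^s$, with $|c_s|\le1$, such that
$$
b\circ\ka+\psi_0-\psi_0\circ\ka=\frac1{2j}\sum_{-j<s\le j}b\circ\ka^s\,.
$$
We have $|\psi_0-\psi_0\circ\ka|\le C$, and $\|\psi_0\|_{L^2}^2\le C\ell$ by \eqref{e:cov}. Let $\psi_1$ be the truncation of $\psi_0$ at $\pm\ell^{9/10}$. By Chebyshev's inequality, $\psi_1-\psi_1\circ\ka$ differs from $\psi_0-\psi_0\circ\ka$ by $\cO(\ell^{-4/5})$ in $L^1$. Let $\psi$ be a mollification of $\psi_1$ at the scale $N^{-1/2+\eps/4}$. Lemma \ref{l:typ}(i), with $\delta=\eps\chi/2$, gives $\|\psi-\psi_1\|_{L^1}\le C\ell^{-3}$. Define
$$
\tilde a=e^{-t}(a_\flat\circ\ka)\,e^{\psi-\psi\circ\ka}\,,\qquad w=\max(1,|\tilde a|)\,.
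$$
Then $\int\log w\,d\mu\le\Psi_{n_-}(t)+C\ell^{-4/5}$.

The functions $e^{\pm\psi}$, $\tilde a$, $w$ have size $N^{o(1)}$ and Lipschitz norms at most $N^{1/2-\eps/4+o(1)}$. We apply \eqref{e:K}, Lemma \ref{l:calc}(i), and Lemma \ref{l:prop}(i) with $\delta=1/2-\eps/8$:
$$
e^{-t}\,T(e^\psi)^{-1}AU\,T(e^\psi)=K\,T(\tilde a/w)\,T(w)+\cO(N^{-c})\,.
$$
Since $T(w)\ge1-e^{-c\ell^2}$, the right side equals $K'T(w)$ with $\|K'\|\le1+C\ell^{-4}$. Weyl's inequalities \cite[Ch.~II]{bha} give
$$\sum_j(\log|\lambda_j|-t)^+\le\log\det T(w)+CN\ell^{-4}\,,$$
and Lemma \ref{l:calc}(ii) concludes the proof.
\end{proof}

\subsection{The lower bound}
We write $\delta_N$ for any quantity of the form $C(\ell^{-3/4}+\ell^{\gamma-1}\log^5\ell)$. Since $\gamma<1/2$, we have $\delta_N=o(\ell^{-1/2})$.

\begin{prop}\label{p:low}
Let $A$ be admissible for $a$, and $|z|=e^t$. Suppose that $0<\eta\le1$ and $\log(1/\eta)\le C\ell^\gamma$. With $\zeta=(\zeta_y)_{y\in\Gamma}$,
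$$
\frac1N\,\E\log\big|\det\big(1-z^{-1}(A+\eta T(\zeta))U\big)\big|\ge\Psi_{n_+}(t)-\delta_N\,.
$$
\end{prop}

The proof occupies the rest of this section.

\medskip
\emph{Step 1: a section.}
We build a Kakutani--Rokhlin tower of height about $L=\lfloor\ell/\log^2\ell\rfloor$. Note that $C^L=N^{o(1)}$. Let $B_0$ be a closed disc of area $\beta=\ell^{-1}\log^5\ell$, and
$$
B=B_0\cup\{x:\ka^sx\notin B_0\text{ for }1\le s\le L\}\,.
$$
At least half of $B_0$ is filled by cylinders of length $\cO(\log\ell)$ contained in $B_0$. We test $cL/\log\ell$ well separated times and use \eqref{e:RPF}. This shows that the second set has measure at most $(1-\beta/4)^{cL/\log\ell}\le e^{-c\log^2\ell}$. By construction, the entrance time
$$\tau(x)=\min\{s\ge1:\ka^sx\in B\}$$
is at most $L+1$ for \emph{every} $x$. The boundary $\partial B$ is contained in $L+1$ curves of total length $N^{o(1)}$. So its $3\rho$-neighborhood has measure at most $N^{-1/100+o(1)}$, and the $2\rho$-neighborhood of $B$ has measure at most $2\beta$.

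Let $\vartheta=(1-d(\cdot,B)/\rho)^+$ and $\cI=\Gamma\cap\operatorname{supp}\vartheta$. Let $\cJ$ be the set of $y\in\Gamma\cap B$ such that $d(\ka^sy,\partial B)>\rho$ for $0\le s\le L+1$. For such $y$ and $s$ we have $\vartheta(\ka^sy)=1_B(\ka^sy)$. We write $\cJ_s=\{y\in\cJ:\tau(y)=s\}$.

By subharmonicity, setting $\zeta_y=0$ for $y\notin\cI$ can only decrease the expectation in the proposition. It therefore suffices to bound from below
$$
F(\eta)=\E\log\big|\det\big(1-z^{-1}(A+\eta T(\zeta1_\cI))U\big)\big|\,.
$$
We first do so at the large amplitude $\eta_1=\ell^4$, and come back to $\eta$ in Step 5.

\medskip
\emph{Step 2: the return operator.}
In this step, $\approx$ means equality up to $N^{-3/10+o(1)}$ in operator norm. The Lipschitz functions below have Lipschitz norms at most $N^{1/100+o(1)}$, and the operators have norms $N^{o(1)}$. We may thus apply Lemma \ref{l:calc}(i) and Lemma \ref{l:prop}(i), with $\delta=1/3$, any $\cO(L^2)$ times.

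Removing the damping operator on the section gives the open map
$$M_0=z^{-1}\big(A-T(\ba\vartheta)\big)U\,.$$
With $f=a_\flat(1-\vartheta)/z$ we have $M_0\approx KT(f\circ\ka)$, and hence
$$
M_0^s\approx K^s\,T(f_s)\,,\qquad f_s=\prod_{i=1}^sf\circ\ka^i\,,\qquad 0\le s\le L+1\,.
$$
As $f_{L+1}=0$, we get $\|M_0^{L+1}\|\le N^{-1/4}$. The spectral radius of $M_0$ is then at most $e^{-(\log\ell)^2/5}$, so that
$$
\log|\det(1-M_0)|=\cO(N\ell^{-\infty})\,,\qquad(1-M_0)^{-1}\approx\sum_{s=0}^LM_0^s\,.
$$
Let $G=V^*U(1-M_0)^{-1}V$ and $\omega=z^{-1}(\ba\vartheta+\eta_1\zeta1_\cI)$. Then
\begin{equation}\label{e:F}
F(\eta_1)=\E\log|\det(1-\omega G_\cI)|+\cO(N\ell^{-\infty})\,.
\end{equation}

To compute $G_\cJ$, write $1_\cJ=1_\cJ\vartheta$ and move $\vartheta$ and $f_s$ to the right:
$$
G_\cJ\approx\sum_{s=0}^L1_\cJ V^*UK^sV\,(\vartheta\circ\ka^{s+1})f_s\,1_\cJ\,.
$$
On $\cJ$ we have $(\vartheta\circ\ka^{s+1})f_s=1_{\cJ_{s+1}}w$, where
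$$
w(y)=\prod_{i=1}^{\tau(y)-1}\frac{a_\flat(\ka^iy)}z\,,\qquad|w|^{\pm1}\le N^{o(1)}\,.
$$
By \eqref{e:K}, $\sum_{s\le L}\|UK^s-U^{s+1}\|\le CL^2\ell^{-4}$. Hence
$$
\|G_\cJ w^{-1}-Q_0\|\le\ell^{-2}\,,\qquad Q_0=\sum_{s=1}^{L+1}1_\cJ V^*U^sV1_{\cJ_s}\,.
$$
For $s>s'$, the same manipulation gives
$$1_{\cJ_{s'}}V^*U^{s-s'}V1_{\cJ_s}\approx1_{\cJ_{s'}}V^*U^{s-s'}V(\vartheta\circ\ka^{s-s'})1_{\cJ_s}=0\,.$$
So the operators $U^sV1_{\cJ_s}$ have almost orthogonal ranges, and $\|Q_0\|\le1+N^{-1/4}$. It follows that $Q=(1+2\ell^{-2})^{-1}G_\cJ w^{-1}$ is a contraction. The ranges of $Q$ and $Q_0$ lie in that of $1_\cJ V^*$, which has dimension at most $N$. The Cauchy--Schwarz inequality for Hilbert--Schmidt norms then yields
\begin{equation}\label{e:HS}
\sum_{y,y'}\big||Q(y',y)|^2-|Q_0(y',y)|^2\big|\le CN\ell^{-2}\,.
\end{equation}

\medskip
\emph{Step 3: reduction to a classical problem.}
Let $n=n_+$ and $\Theta(s)=\min(s^+,C_1\ell)$, where $C_1\ell\ge\|S_nb-nt\|_\infty$. The function $\Theta$ is $1$-Lipschitz and subadditive. For $\psi\in\R^\cJ$, put
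$$
H(y',y)=\Theta\big(\psi(y)-\psi(y')+\log|w(y)|\big)\,,\qquad y,y'\in\cJ\,,
$$
and $H=0$ on the other pairs of points of $\Gamma$. We have no information on $\psi$, but $0\le H\le C_1\ell$. Since $|\Gamma|/\eta_1\le CN\ell^{-2}$, Proposition \ref{p:det} together with \eqref{e:F} and \eqref{e:HS} gives
\begin{equation}\label{e:F2}
F(\eta_1)\ge\inf_\psi\sum_{y,y'}|Q_0(y',y)|^2H(y',y)-CN/\ell\,.
\end{equation}

For $u\in\TT$, let $\pi_u$ be the probability on $\Gamma$ proportional to $y\mapsto\varphi_y(u)$. By Poisson summation, $\pi_u(y)=q^{-1}\varphi_y(u)(1+\cO(e^{-c\ell^2}))$. Moreover $\sum_y|\pi_u(y)-\pi_{u'}(y)|\le C\sqrt N\,d(u,u')$. Define
$$
J(u)=\sum_{y,y'\in\cJ}\pi_u(y)\,\pi_{\ka^{\tau(y)}u}(y')\,H(y',y)\,.
$$
Then $0\le J\le C_1\ell$ and $\|J\|_\Lip\le N^{1/2+o(1)}$, uniformly in $\psi$.

We have $|Q_0(y',y)|^2=q^{-2}|\langle y'|U^{\tau(y)}|y\rangle|^2$. Apply Lemma \ref{l:prop}(ii) to the pairs with $d(y',\ka^{\tau(y)}y)\le N^{-1/2+1/100}$. There are $\cO(q^2N^{1+1/50})$ of them, so the total error is at most $N^{1/2+1/50+o(1)}$. The other pairs contribute $\cO(N^{-\infty})$ to $J$, and a nonnegative amount to the sum in \eqref{e:F2}. Using Lemma \ref{l:per}(i), we obtain
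\begin{equation}\label{e:J}
\frac1N\sum_{y,y'}|Q_0(y',y)|^2H(y',y)\ge\int J\,d\mu-N^{-1/3}\ge\int J\,d\mu_n-C\ell^{-1}\,.
\end{equation}

\medskip
\emph{Step 4: summing along periodic orbits.}
Choose $u$ according to $\mu_n$. Given $u$, choose independent points $Y_s\in\Gamma$, $s\in\Z/n\Z$, with laws $\pi_{\ka^su}$. Since $\mu_n$ is invariant and $1\le\tau\le L+1<n$,
$$
n\int J\,d\mu_n=\E\sum_{s\in\Z/n\Z}H\big(Y_{s+\tau(Y_s)},Y_s\big)\,.
$$
Consider the event that $d(\ka^su,\partial B)>2\rho$ and $d(Y_s,\ka^su)\le N^{-1/3}$ for all $s$. Lemma \ref{l:per}(i), applied to a Lipschitz cutoff near $\partial B$, shows that it has probability $1-\cO(\ell^{-\infty})$.

On this event, let $s_1,\dots,s_k$ be the successive times, in cyclic order, at which $\ka^su\in B$. We have $d(\ka^iY_s,\ka^{s+i}u)\le C^LN^{-1/3}<\rho$ for $0\le i\le L+1$. Therefore $Y_{s_j}\in\cJ$, $s_j+\tau(Y_{s_j})=s_{j+1}$, and
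$$
\sum_j\log|w(Y_{s_j})|=S_nb(u)-nt+\cO(k)\,.
$$
The differences $\psi(Y_{s_j})-\psi(Y_{s_{j+1}})$ add up to zero. By subadditivity of $\Theta$,
$$
\sum_jH(Y_{s_{j+1}},Y_{s_j})\ge\Theta\Big(\sum_j\log|w(Y_{s_j})|\Big)\ge\big(S_nb(u)-nt\big)^+-Ck\,.
$$
The mean number of visits to $B$ is at most $n\int\vartheta\,d\mu_n\le C\log^5\ell$. Lemma \ref{l:per}(ii) now gives $\int J\,d\mu_n\ge\Psi_n(t)-C\ell^{-3/4}$, whatever $\psi$ is. With \eqref{e:F2} and \eqref{e:J}, this proves
\begin{equation}\label{e:F3}
F(\eta_1)\ge N\big(\Psi_{n_+}(t)-C\ell^{-3/4}\big)\,.
\end{equation}

\medskip
\emph{Step 5: lowering the amplitude.}
As a function of a complex variable $\eta$, $F$ is subharmonic and radial. It is therefore a convex function of $\log\eta$ for $\eta>0$. We bound its slope using the fact that the section is small.

Let $\eta_2=N^{1/100}$ and $w_1=\eta_2^{\vartheta_1}$. Here $\vartheta_1$ is a $\rho^{-1}$-Lipschitz function with values in $[0,1]$, equal to $1$ on $\operatorname{supp}\vartheta$ and supported within distance $2\rho$ of $B$. By Lemma \ref{l:calc}(i),
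$$\eta_2T(\zeta1_\cI)=T(w_1)T(\zeta1_\cI)+\cO(\|\zeta\|_\infty)\,.$$
The matrix in the definition of $F(\eta_2)$ is thus the product of $T(w_1)$ and of a matrix of norm $\cO(1+\|\zeta\|_\infty)$. Lemma \ref{l:calc}(ii) gives
$$
F(\eta_2)\le\log\det T(w_1)+CN\log\ell\le CN\beta\ell\,.
$$
Since $F(\eta_1)\ge-N$ by \eqref{e:F3}, the mean slope of $F$ between $\log\eta_1$ and $\log\eta_2$ is at most $CN\beta$. By convexity,
$$
F(\eta)\ge F(\eta_1)-CN\beta\log(\eta_1/\eta)\ge F(\eta_1)-CN\ell^{\gamma-1}\log^5\ell\,.
$$
Together with \eqref{e:F3}, this proves Proposition \ref{p:low}. \qed

\section{Eigenvalue density}\label{s:density}

In this section $0<\eta\le\ell^{-5}$ and $\log(1/\eta)\le C\ell^\gamma$. For $|z|=e^t$ we write
$$D(A)=\log|\det(1-z^{-1}AU)|\,.$$

\subsection{Real perturbations}

\begin{prop}\label{p:real}
Let $A$ be admissible for $a$, and $\xi=(\xi_y)_{y\in\Gamma}$. For each $z$, with probability at least $1-N^{-5}$,
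$$D\big(A+\eta T(\xi)\big)\ge N\big(\Psi_{n_+}(t)-\delta_N\big)\,.$$
\end{prop}

\begin{proof}
The determinant is a nonzero polynomial in $\xi$, affine in each of the $|\Gamma|\le2N\ell^2$ variables. Put
$$\tilde D(\xi)=\E_\zeta\,D\big(A+\eta T(\xi+\ell^{-4}\zeta)\big)\,.$$
With probability at least $1/2$ we have $\|\xi\|_\infty\le\ell$. Then $A+\eta T(\xi)$ is admissible, and Proposition \ref{p:low} gives $\tilde D(\xi)\ge N(\Psi_{n_+}(t)-\delta_N)$. By Lemma \ref{l:conc} and Minkowski's inequality, $\tilde D$ has standard deviation $\cO(\sqrt N\ell)$. So $\E\tilde D$ satisfies the same lower bound, after increasing $\delta_N$.

By Lemma \ref{l:conc} again, $\E D(A+\eta T(\xi))\ge\E\tilde D-CN\ell^{-2}$. Finally, that lemma with $p=12$ shows that $D(A+\eta T(\xi))$ is within $N/\ell$ of its mean with probability at least $1-N^{-5}$.
\end{proof}

We now remove the grid.

\begin{prop}\label{p:toep}
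Let $a'$ be continuous, with $\|a'-a\|_\infty\le\ell^{-4}$. For each $z$, with probability at least $1-N^{-4}$,
$$D\big(\Op^+(a'+\eta g_N)\big)\ge N\big(\Psi_{n_+}(t)-\delta_N\big)\,.$$
\end{prop}

\begin{proof}
The function $g''=\sum_k\varsigma(k/m)\hat\xi_\Gamma(k)e_k$ is a real stationary Gaussian field. Its Fourier coefficients have standard deviations at most $1/m$, and vanish for $|k|\ge m/2$. For $|k|\le m/2$ we have $\ell^{-2}/m\le\tau_k/2$. We may therefore write
$$g_N=g'+\ell^{-2}g''\,,$$
where $g'$ is a stationary Gaussian field independent of $\xi$, whose coefficients have standard deviations between $\tau_k/2$ and $\tau_k$. By the standard tail bounds for Gaussian suprema, $\|\xi\|_\infty$, $\|g'\|_\infty$ and $\|g_N\|_\infty$ are at most $\ell$ with probability $1-\cO(N^{-\infty})$. Set
$$
E=T(\xi)-\Op^+(g'')\,,\qquad A_s=\Op^+(a'+\eta g_N)+s\,\eta\ell^{-2}E\,.
$$
We want to estimate $D(A_0)$. Since $A_1=\Op^+(a'+\eta g')+\eta\ell^{-2}T(\xi)$, we can condition on $g'$ and apply Proposition \ref{p:real}. Thus $D(A_1)\ge N(\Psi_{n_+}(t)-\delta_N)$ with probability at least $1-2N^{-5}$. Suppose that all these events occur.

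By \eqref{e:AW} and \eqref{e:T},
\begin{equation}\label{e:E}
E=\sum_k\big(1-\varsigma(k/m)\big)\hat\xi_\Gamma(k)\,e^{-\pi|k|^2/2N}W_k\,,\qquad\|E\|\le e^{-c\ell^2}\,.
\end{equation}
The polynomial $P(s)=\det(1-z^{-1}A_sU)$ has degree at most $N$. It satisfies $\log|P|\le CN$ on the disc $|s-1|\le e^{c\ell^2}$, and $\log|P(1)|\ge-N$. By Jensen's formula, at most $CN\ell^{-2}$ of its zeros $s_j$ satisfy $|s_j-1|\le e^{c\ell^2/2}$. Let $s\in[0,1]$ be at distance at least $N^{-20}$ from all the zeros. In the product
$$P(s)/P(1)=\prod_j\frac{s-s_j}{1-s_j}\,,$$
each of these $CN\ell^{-2}$ factors has modulus at least $N^{-20}/2$, and the others are $1+\cO(e^{-c\ell^2/2})$. Hence $D(A_s)\ge D(A_1)-CN/\ell$.

Choose $s$ uniformly in $[0,N^{-10}]$, independently of everything else. It is within $N^{-20}$ of a zero with probability at most $2N^{-9}$. So $D(A_s)\ge N(\Psi_{n_+}(t)-\delta_N)$ with probability at least $1-3N^{-5}$.

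It remains to compare the laws of $A_s$ and $A_0$. Fix $s$, and $\xi$ with $\|\xi\|_\infty\le\ell$. Reduce the frequencies in \eqref{e:E} modulo $N$, using $W_{k+Nj}=\pm W_k$. Since $E$ is self-adjoint, this gives $E=\Op^+(p)$, where $p$ is a real trigonometric polynomial with frequencies $|k|_\infty\le N/2$ and coefficients $\cO(\ell)$. Passing from $A_0$ to $A_s$ amounts to translating $g'$ by $s\ell^{-2}p$. On these frequencies $\tau_k\ge N^{-3/2}$, so the translation has Cameron--Martin norm at most $sN^3\le N^{-7}$. The laws of $A_s$ and $A_0$ are thus within $\cO(N^{-7})$ in total variation, which proves the claim.
\end{proof}

\subsection{The limit law}

\begin{prop}\label{p:unif}
Fix $f\in C_c^\infty((-R,R)\times{\mathbb S}^1)$ and $\eps'>0$. Let $a\in\cA_R$, and let $a'$ be continuous with $\|a'-a\|_\infty\le\ell^{-4}$. Let $\nu_N$ be the measure associated with $M_h(a'+\eta g_N,\ka)$, centered at $\moy a$. For $N$ large enough, independently of $a$ and $a'$,
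$$
{\mathbb P}\Big(\Big|\int f\,d\nu_N-\int f\,d\nu_a\Big|>\eps'\Big)\le N^{-2}\,.
$$
\end{prop}

\begin{proof}
For $|x|\le R$ and $z=\moy a\,e^{x/\sqrt\ell+i\theta}$, define
$$
u(x,\theta)=\frac{\sqrt\ell}N\sum_j\log|1-\lambda_j/z|\,.
$$
With probability $1-\cO(N^{-\infty})$, the operator $\Op^+(a'+\eta g_N)$ is admissible for $a$. The $\lambda_j$ are then bounded, so $\|u\|_{L^2}\le C\sqrt\ell$. By Jensen's formula, Proposition \ref{p:up} and \eqref{e:clt}, we also have
$$
\int_0^{2\pi}u(x,\theta)\frac{d\theta}{2\pi}\le\cG_a(x)+2C_R\eps\qquad\text{for all }|x|\le R\,.
$$
By Proposition \ref{p:toep} and \eqref{e:clt}, each point $(x,\theta)$ satisfies
$$u(x,\theta)\ge\cG_a(x)-2C_R\eps$$
with probability at least $1-N^{-4}$. By Fubini's theorem and Markov's inequality, with probability $1-\cO(N^{-3})$ the exceptional points form a set of measure at most $1/N$. Their contribution to the $L^1$ norm of $u-\cG_a$ is $\cO(\sqrt{\ell/N})$. Since $|v|=v+2(-v)^+$, the two bounds give
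$$
\int_{-R}^R\int_0^{2\pi}|u-\cG_a|\,\frac{d\theta}{2\pi}\,dx\le13RC_R\,\eps\,.
$$
In the sense of distributions,
$$(\partial_x^2+\ell^{-1}\partial_\theta^2)u=2\pi\nu_N\,,\qquad(\partial_x^2+\ell^{-1}\partial_\theta^2)\cG_a=2\pi\nu_a\,.$$
We integrate by parts against $f$, and choose $\eps$ small in terms of $\eps'$, $f$ and $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pert}]
Apply Proposition \ref{p:unif} with $a'=a$ and $R$ arbitrarily large. Use the Borel--Cantelli lemma for a countable dense family of test functions. Almost surely, $\nu_N\to\nu_a$ vaguely. The convergence is weak because $\nu_a$ is a probability measure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $\eta=\frac12\eps_0e^{-\ell^\gamma}$. We have $\tau_k\le\sqrt2/(1+|k|)$ for all $k$, and $\tau_k\le2(1+|k|)^{-3/2}$ when $1+|k|>N$. For large $N$, it follows that $s_k\ge\eta\tau_k$ for all $k$. We can thus realize $g$ as $\tilde g+\eta g_N$, where $\tilde g$ is independent of $g_N$.

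Fix $R$, $f$ and $\eps'$ as in Proposition \ref{p:unif}, and put $a'=a_0+\tilde g$. Whenever $a'$ is at distance less than $\ell^{-4}$ from $\cA_R$ in the uniform norm, choose $\tilde a\in\cA_R$ with $\|a'-\tilde a\|_\infty\le\ell^{-4}$. We take the first suitable element of a countable dense subset, so that $\tilde a$ is a measurable function of $\tilde g$. Conditionally on $\tilde g$, Proposition \ref{p:unif} applies to the pair $(\tilde a,a')$.

Outside an event of probability $\cO(N^{-\infty})$ we have $\|\eta g_N\|_\infty<\ell^{-4}$. If moreover $a=a_0+g\in\cA_R$, then $\tilde a$ is defined and $\|\tilde a-a\|_\infty\le2\ell^{-4}$. In that case $\sqrt\ell\,\log(\moy{\tilde a}/\moy a)$ and $\sigma(\tilde a)-\sigma(a)$ tend to zero uniformly. Hence, for large $N$,
$$
{\mathbb P}\Big(a\in\cA_R\ \text{ and }\ \Big|\int f\,d\nu_N-\int f\,d\nu_a\Big|>2\eps'\Big)\le2N^{-2}\,,
$$
where $\nu_N$ is now associated with $M_h(a,\ka)$ and centered at $\moy a$. This event depends only on $g$. Almost surely $a\in\cC$, and if $a$ has no zero it belongs to $\cA_R$ for all large integers $R$. The Borel--Cantelli lemma concludes the proof as before.
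\end{proof}

\end{document}
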